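# Is the curse of dimensionality intrinsic to nonlinear filtering?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The curse of dimensionality in nonlinear filtering is known as a defect of particular algorithms, and Rebeschini and van Handel showed that localization removes it when interactions are weak. We prove that in general no recursive algorithm can remove it. For every $\eta>0$ we construct local, nondegenerate hidden Markov models on a product space $\mathbb X$ in which approximating the one-site marginals of the filter uniformly in time requires $(\operatorname{card}\mathbb X)^{1-\eta}$ bits of memory. Storing the whole conditional distribution is therefore essentially optimal, although the signal mixes exponentially fast in time and has finite range in space. In a variant, every algorithm with subexponential memory ends up almost as inaccurate as one that ignores the data, even if it is told the initial state. Stretched exponential bounds hold on the planar lattice. No assumption from complexity theory is used.

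## 1. Introduction and background

Filtering is the task of estimating the state of a random dynamical system from noisy measurements as they arrive. In a hidden Markov model $(X_n,Y_n)$, all that can be known about the current state is contained in the filter
$$\pi_n=\mathbf P[X_n\in\cdot\,|\,Y_1,\dots,Y_n].$$
Bayes' formula computes $\pi_n$ from $\pi_{n-1}$ and $Y_n$, so old data can be discarded. But if the state has $d$ coordinates, $\pi_n$ is a table with exponentially many entries. Every practical method replaces it by something smaller: a cloud of particles, a Gaussian, a product of local factors, or the state of a neural network.

The classical particle filter needs exponentially many particles [3]. Rebeschini and van Handel [16] proved that this can be avoided when the coordinates are placed on a graph and interact locally and weakly. Their block particle filter approximates local marginals of $\pi_n$ with an error that depends on neither $n$ nor $d$. They identified the existence of recursive algorithms with such bounds as the crucial question [16, Remark 1.1]. They left open whether their own algorithm works whenever the underlying model has decay of correlations [16, Section 2.3.1].

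We show that no algorithm does. Once the weak interaction hypothesis is dropped, the curse of dimensionality can be a property of the filtering problem itself, even for a very rapidly mixing signal.

### 1.1. Recursive filters

We need a definition that covers every algorithm that could be run on-line. The only resource we count is the information carried from one time step to the next.

**Definition 1.1.** A *recursive filter with $S$ bits of memory* has the form
$$M_n=F_n(M_{n-1},Y_n,\omega)\in\{0,1\}^S,\qquad \hat\pi_n^v=G_n^v(M_n,\omega).$$
Here $M_0$ is fixed, $\omega$ is a random seed independent of $(X,Y)$, and $\hat\pi_n^v$ is a probability measure that estimates the marginal $\pi_n^v$ of $\pi_n$ at coordinate $v$. The measurable maps $F_n,G_n^v$ are arbitrary and may depend on the model and its initial law.

Computation within a step is free, and so is storage of the seed. On a finite alphabet, the bootstrap and block particle filters with $N$ particles have $S=O(Nd)$. The definition also covers any digital implementation of an ensemble Kalman filter, a particle flow, a fixed-lag MCMC scheme, a tensor approximation or a recurrent network.

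### 1.2. Known forms of the curse

The lower bounds of [3, 21] concern the collapse of importance weights. They apply even to independent coordinates, where filtering is easy, so they do not measure the difficulty of the problem. Algorithms designed to escape them, under weak interaction or structural assumptions, include [1, 2, 16, 18].

There are also obstructions that apply to general algorithms. Finite-dimensional filters need not exist [10], but this concerns exact computation. Approximate inference in Bayesian networks is NP-hard [7], but this concerns worst-case evidence and gives a lower bound only under a complexity assumption. We know of no earlier unconditional exponential lower bound for approximate filtering in a local model, with data generated by the model itself.

### 1.3. Contributions of this paper

We prove such bounds in three forms: with the optimal exponent (Theorem 2.1), at all large times and from any initial condition (Theorem 2.2), and on the planar lattice (Theorem 2.3).

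The proofs join two lines of work. Rebeschini and van Handel [17] found that observations with a symmetry can give the filter of an i.i.d. signal a very long memory. Raz [14, 15] proved that learning a parity function requires either much memory or very many samples, and this was extended to noisy parities in [9]. Our models have exponentially many symmetries, which are broken by an exponentially weak parity measurement assembled from local sensors. Noisy parities were encoded in hidden Markov models for a different purpose, the hardness of learning the parameters, in [13].

## 2. Main results and discussion

### 2.1. Local models

Let $G=(V,E)$ be a finite graph and let $d=\operatorname{card}V$. The state and observation spaces are products $\mathbb X=\prod_v\mathbb X^v$ and $\mathbb Y=\prod_v\mathbb Y^v$ of finite sets. A hidden Markov model is *local with parameters $(\Delta,\varepsilon)$* if $G$ has degree at most $\Delta$ and
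$$\mathbf P[X_n=z\,|\,X_{n-1}=x]=\prod_v p^v(x,z^v),\qquad \mathbf P[Y_n=y\,|\,X_n=x]=\prod_v g^v(x^v,y^v),$$
where $p^v(x,\cdot)$ depends only on the coordinates of $x$ at $v$ and its neighbors, and $p^v,g^v\ge\varepsilon>0$. In particular, the local alphabets have at most $1/\varepsilon$ elements. These are the hypotheses of [16, Theorem 2.1], except that the interactions need not be weak.

An *admissible family* is a sequence of local models with $d\to\infty$ and common parameters $(\Delta,\varepsilon)$, whose signals have two further properties.

1. There are $C<\infty$ and $\lambda<1$, independent of $d$, such that for every $J\subseteq V$ the laws of $X_n^J$ started from any two initial states are within $C\lambda^n\operatorname{card}J$ in total variation.
2. From any initial state, the trajectories $(X_n^J)_{n\ge0}$ and $(X_n^{J'})_{n\ge0}$ are independent whenever $J$ and $J'$ are at distance greater than two.

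As in [16, Corollary 2.5], we measure accuracy by the average one-site error
$$\operatorname{Err}_n=\frac1d\sum_{v\in V}\ \sup_{|f|\le1}\mathbf E\big[|\pi_n^v(f)-\hat\pi_n^v(f)|^2\big]^{1/2}.$$
An algorithm that ignores the data and reports the law of $X_n^v$ has $\operatorname{Err}_n\le1$.

### 2.2. Lower bounds for all recursive filters

Throughout, $0<\eta<1$ is arbitrary.

**Theorem 2.1 (The optimal exponent).** *There is an admissible family such that, when $X_0$ is uniform, every recursive filter with $S\le(\operatorname{card}\mathbb X)^{1-\eta}$ bits of memory satisfies*
$$\sup_n\operatorname{Err}_n\ge1-\eta.$$
*Conversely, every local model has a recursive filter with $\sup_n\operatorname{Err}_n\le\eta$ and $S\le C(d+\log(1/\eta))\operatorname{card}\mathbb X$, where $C$ depends only on $\varepsilon$.*

One might hope that only the initial search for the state is hard, and that an algorithm which starts on track can stay on track. The next result rules this out.

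**Theorem 2.2 (Failure at all large times).** *There are an admissible family and constants $c,C>0$ such that for every initial law, including every point mass, every recursive filter with $S\le2^{cd}$ satisfies*
$$\operatorname{Err}_n\ge1-\eta\qquad\text{for all }n\ge2^{Cd}.$$

The graphs in these theorems are built from expanders. The curse persists in the geometry of data assimilation, with a smaller exponent.

**Theorem 2.3 (The planar lattice).** *There is $c>0$ such that the following hold.*

*(a) There is a translation-invariant nearest-neighbor rule, with five state bits and four observed bits per site, that defines an admissible family on the tori $(\mathbb Z/m)^2$. For large $m=\sqrt d$ and uniform $X_0$, every recursive filter with $S\le2^{c\sqrt d}$ satisfies $\operatorname{Err}_n\ge1-\eta$ for $2^{m/8}\le n\le2^{m/4}$.*

*(b) There is an admissible family on square boxes in $\mathbb Z^2$, with site-dependent rules, such that for every initial law, every recursive filter with $S\le2^{c\sqrt d/\log d}$ satisfies $\operatorname{Err}_n\ge1-\eta$ for all sufficiently large $n$.*

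In each example, every site carries bits that the optimal filter determines with small average error, and that algorithms with small memory can hardly guess better than a coin.

### 2.3. Discussion

#### 2.3.1. The weak interaction threshold

On a lattice with weak interactions, the block particle filter reaches any fixed accuracy with $O(d)$ bits [16]. Theorem 2.3 shows that some such restriction is needed by every algorithm, and that mixing of the signal cannot replace it. In part (a), the field $(X_n^v,Y_n^v)_{n\ge1,v\in V}$ is even finitely dependent in space and time.

#### 2.3.2. The time horizon

Storing all the data up to time $n$ takes $O(nd)$ bits, so any exponential memory bound must involve exponentially long times. Our result can equally be read in terms of the horizon. The proof of Theorem 2.1 gives models of dimension $O(\log n)$ in which accuracy at time $n$ requires $n^{1/2-\eta}$ bits.

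#### 2.3.3. Limitations

It matters that we estimate the hidden state. The next observation can always be predicted, on average over time, from a window of $O(d)$ past observations [19], and hence with polynomial memory.

Our sensors are designed to be difficult. The theorems show what a general theory must exclude, and do not say that a given geophysical model is hard. We also do not know the optimal exponent on the lattice, or whether Theorem 2.3(b) holds for a translation-invariant rule.

## 3. Outline of the proof

### 3.1. Error decomposition

Consider one bit of $X_n^v$, and let $f=\pm1$ be its sign. Call $\mathbf E[f(X_n^v)\hat\pi_n^v(f)]$ the *skill* of the algorithm for this bit. Suppose that some $\pm1$-valued function $\hat f$ of $Y_1,\dots,Y_n$ differs from $f(X_n^v)$ with probability $q$. Then $\mathbf E[\pi_n^v(f)^2]\ge2\mathbf E[\hat f\,\pi_n^v(f)]-1=1-4q$, so
$$\mathbf E\big[|\pi_n^v(f)-\hat\pi_n^v(f)|^2\big]^{1/2}\ge\mathbf E\big[f(X_n^v)\{\pi_n^v(f)-\hat\pi_n^v(f)\}\big]\ge1-4q-\text{skill}.\tag{3.1}$$
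We therefore never need to compute the filter. It suffices to construct one good guess with unlimited memory, and to bound the skill of algorithms with limited memory.

### 3.2. A weak global measurement

All sums of bits are taken in $\mathbb F_2$. Let $s_1,s_2,\ldots$ be random vectors in $\mathbb F_2^m$. We call $(a_t,b_t)$ *parity samples of $s_t$ with bias $\delta$* if, given the whole sequence $(s_t)$, they are independent and
$$\mathbf P[a_t=a,\ b_t=b\,|\,(s_t)]=2^{-m-1}\big\{1+\delta(-1)^{b+\langle a,s_t\rangle}\big\}.$$

Local sensors can produce such samples. Arrange them in a ring, and let each report a random local parity, masked by random bits shared with its two neighbors, as in Chaum's protocol [5]. The masks cancel only in the sum of all reports. The sensor noises accumulate in this sum, so $\delta$ is exponentially small.

With unlimited memory, about $m\delta^{-2}$ samples identify a fixed vector. With limited memory they reveal almost nothing, provided that no value of $s_t$ has appreciable prior probability (Proposition 4.5).

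### 3.3. Giving the filter a long memory

The signal mixes quickly, so old samples would normally be useless. We add sensors that report the checks of a sparse error-correcting code. These allow the observer to follow the *changes* of the state for an exponentially long time, but are blind to the addition of a codeword. The optimal filter can thus refer exponentially many old samples to the present and find the codeword. An algorithm with small memory cannot.

To defeat an algorithm that knows the initial state, we use rare bursts of signal noise that the code cannot correct. We choose the parameters so that the optimal filter recovers long before the next burst, while a small algorithm would need much longer than the time between bursts. A similar mechanism limits sequential decoding [11].

## 4. Proofs

We write $|x|$ for Hamming weight and $h$ for binary entropy. A ball of radius $\rho m\le m/2$ in $\mathbb F_2^m$ has at most $2^{h(\rho)m}$ points. If $\xi\in\mathbb F_2^m$ has independent coordinates, each equal to one with probability at most $q$, then
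$$\mathbf P[|\xi|\ge xm]\le(eq/x)^{xm}.\tag{4.1}$$
Terms $o(1)$ vanish as the size of the model grows with its local parameters fixed. They are uniform over the algorithms, times and initial laws under consideration. We discard finitely many members of each family without comment.

### 4.1. Preliminary lemmas

The first lemma estimates a moving vector whose motion is approximately known.

**Lemma 4.1.** *Let $(s_t,R_t)_{t\le T}$ be random vectors in $\mathbb F_2^m$. Conditionally on them, let $(a_t,b_t)$ be parity samples of $s_t$ with bias $\delta$. Suppose that $\rho\le1/2$ and*
$$T\ge16m\,4^{h(\rho)m}\delta^{-2}.\tag{4.2}$$
*Then there is a function $\hat s$ of $(a_t,b_t,R_t)_{t\le T}$ with*
$$\mathbf P[|\hat s+s_T|>\rho m]\le\mathbf P\Big[\max_t|s_t+R_t+s_T|>\rho m\Big]+2e^{-m}.$$

*Proof.* Let $\hat s$ maximize the score $\sum_t(-1)^{b_t+\langle a_t,z+R_t\rangle}$ over $z$. Condition on $(s_t,R_t)_{t\le T}$. The score is then a sum of independent signs with mean $\delta\operatorname{card}\{t:s_t+R_t=z\}$.

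Suppose that all $s_t+R_t$ lie in the ball of radius $\rho m$ about $s_T$. The mean vanishes outside this ball, and is at least $2x:=\delta T2^{-h(\rho)m}$ at some point inside. By Hoeffding's inequality, all scores are at distance less than $x$ from their means, except with probability $2^{m+1}e^{-x^2/2T}\le2e^{-m}$. In that case $\hat s$ lies in the ball. ∎

The next two lemmas use standard ideas from expander codes [20, 22]. The dependence of $\alpha$ on $B$ will matter.

**Lemma 4.2.** *There is a universal $0<c_0\le1/2$ with the following property. For integers $B\ge2$ and $k\ge1$, put $m=Bk$ and $\alpha=c_0B^{-21/20}$. There is a $k\times m$ matrix $H$ over $\mathbb F_2$, with column weights at most $84$ and row weights at most $84B$, such that $|Hx|\ge|x|$ whenever $|x|\le\alpha m$.*

*Proof.* Take independent uniformly random $B$-to-one maps $\phi_1,\dots,\phi_{84}$ from $\{1,\dots,m\}$ to $\{1,\dots,k\}$. Let column $i$ of $H$ be the sum of the unit vectors indexed by $\phi_1(i),\dots,\phi_{84}(i)$.

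Fix $x$ of weight $s\le m/2$, and expose one at a time the $84s$ values $\phi_l(i)$ with $x^i=1$. Each repeats an earlier value with conditional probability at most $168Bs/m$. If there are fewer than $21s$ repeats, at least $42s$ values occur exactly once, so $|Hx|\ge s$. The probability that some $x$ of weight $s$ fails is thus at most
$$(em/s)^s\,2^{84s}(168Bs/m)^{21s}=\{CB^{21}(s/m)^{20}\}^s.$$
For small $c_0$ this is at most $4^{-s}$ when $s\le\alpha m$, and the sum over $s\ge1$ is less than one. ∎

**Lemma 4.3.** *Let $H$ be as above and $\rho\le\alpha/4$. There is a map that, given $y_t=Hz_t+\zeta_t$ for $t\le T$, returns $R_1,\dots,R_T$ with the following property. If $|z_t+z_{t+1}|\le\alpha m/4$ and $|\zeta_t|\le\rho m/4$ for all $t$, then $|z_t+R_t+z_T|\le\rho m$ for all $t$.*

*Proof.* Put $R_T=0$. Given $R_{t+1}$, let $R_t$ be a vector $r$ such that
$$|r+R_{t+1}|\le\alpha m/2,\qquad|Hr+y_t+y_T|\le\rho m/2,$$
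or zero if there is none. If the conclusion holds at $t+1$, then $r=z_t+z_T$ satisfies both conditions. The difference $x$ of two solutions has $|x|\le\alpha m$ and $|Hx|\le\rho m$, so $|x|\le\rho m$. This proves the conclusion at $t$. ∎

On the lattice, expansion is replaced by a Peierls argument of the kind used in [8, 17].

**Lemma 4.4.** *Let $\Gamma$ be the product of a path or cycle with $w\ge3$ vertices and a path with $T$ vertices, where $w\le T\le2^w$. Let $z\in\mathbb F_2^\Gamma$. Label each edge with the sum of $z$ at its endpoints, each label being wrong independently with probability at most $q$. If $\hat z$ agrees with as many labels as possible, then*
$$\mathbf P[\hat z^x+\hat z^y\ne z^x+z^y]\le C\sqrt q$$
*for all vertices $x,y$, where $C$ is universal.*

*Proof.* On this event, the edges across which $\hat z+z$ changes separate $x$ from $y$. They contain a minimal separating set, or *cut*, which is the edge boundary of a set $O$. On the cut, $\hat z$ agrees exactly with the wrong labels. Flipping $\hat z$ on $O$ cannot improve it, so at least half of the labels on the cut are wrong. For a given cut of size $s$, this has probability at most $(2\sqrt q)^s$. It remains to show that there are at most $C^s$ such cuts.

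The graph is planar, and its faces are unit squares apart from one or two exceptional faces. A cut is a simple cycle in the dual graph. It therefore consists of at most two walks through unit squares, each with at most three choices per step. If $s\ge w/2$, the number of cuts is at most $(4wT)^2(s+1)3^s\le C^s$, because $T\le2^w$.

If $s<w/2$, the cycle cannot visit two exceptional faces. It is then a single walk, contained in a rectangle of at most $s+1$ rows and columns. The vertices outside this rectangle form a union of full rows and columns, at least one of each, so they are connected without using the cut. Hence $x$ or $y$ lies in the rectangle. This leaves $O(s^2)$ choices for the start of the walk. ∎

### 4.2. Parity samples with limited memory

The following proposition is the source of all our lower bounds. The scheme of truncating a density, bounding a high moment and taking a union over memory states comes from Raz [15]. For a fixed uniform vector, [9] shows that learning needs memory of order $m^2/\delta$ or $2^{\Omega(m)}$ samples; related tradeoffs for small biases appear in [6]. We need a version in which the vector moves, has a general law, and the number $n$ of samples enters only through $n\delta^2$.

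**Proposition 4.5.** *Let $\mathbf s=(s_1,\dots,s_n)$ satisfy $\mathbf P[s_t=z]\le\gamma$ for all $t$ and $z\in\mathbb F_2^m$. Let $(a_t,b_t)$ be parity samples of $s_t$ with bias $\delta$, and let $M_t=F_t(M_{t-1},a_t,b_t)\in\{0,1\}^S$, with $M_0$ fixed and $S\ge1$. Suppose that $K\ge\max(1,n\delta^2)$ and $12S\delta\le u\le1/2$. Then, for all $|f|,|g|\le1$,*
$$\mathbf E[f(\mathbf s)g(M_n)]\le|\mathbf Ef(\mathbf s)|+2u+14K\Big(\frac{72KS\gamma}{u^2}+e^{-S}\Big).$$

*Proof.* Under a measure $\mathbf Q$, let $\mathbf s$ have the same law and let the samples be uniform and independent of $\mathbf s$ and of each other. Put $\chi_t=(-1)^{b_t+\langle a_t,s_t\rangle}$. The density $\Lambda_t$ of the $\mathbf P$-law of $(\mathbf s,M_t)$ with respect to its $\mathbf Q$-law satisfies
$$\Lambda_0=1,\qquad\Lambda_t=\mathbf E_{\mathbf Q}[\Lambda_{t-1}(1+\delta\chi_t)\,|\,\mathbf s,M_t].$$
Define a truncated version by
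$$\ell_0=1,\qquad\tilde\ell_t=\mathbf E_{\mathbf Q}[\ell_{t-1}(1+\delta\chi_t)\,|\,\mathbf s,M_t],\qquad\ell_t=\min(\tilde\ell_t,3).$$
Then $0\le\ell_t\le\Lambda_t$. We regard $\ell_t$ as a function of $(\mathbf s,M_t)$, and put $\theta=72KS\gamma/u^2$ and $q=\theta+e^{-S}$.

*Step 1: averages over a fixed set.* Fix a set $\mathcal B$ with $\mathbf P[\mathbf s\in\mathcal B]\ge\theta$, and let
$$A_t=\sum_{\mathbf x}\mathbf P[\mathbf s=\mathbf x\,|\,\mathbf s\in\mathcal B]\,\ell_t(\mathbf x,M_t).$$
As $\mathbf s$ is independent of the samples under $\mathbf Q$, we have $A_t\le\mathbf E_{\mathbf Q}[A_{t-1}+D_t\,|\,M_t]$, where
$$D_t=\delta(-1)^{b_t}\sum_zw(z)(-1)^{\langle a_t,z\rangle},\qquad w(z)=\sum_{\mathbf x:\,x_t=z}\mathbf P[\mathbf s=\mathbf x\,|\,\mathbf s\in\mathcal B]\,\ell_{t-1}(\mathbf x,M_{t-1}).$$
The weights satisfy $\sum_zw(z)\le3$ and $0\le w(z)\le3\gamma/\theta$. Thus $|D_t|\le3\delta$. Given $M_{t-1}$, the variable $D_t$ has mean zero, and by orthogonality of characters its variance is
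$$\delta^2\sum_zw(z)^2\le9\delta^2\gamma/\theta.$$
Take $\lambda=4S/u$, so that $|\lambda D_t|\le1$. Jensen's inequality and $e^x\le1+x+x^2$ give, by induction,
$$\mathbf E_{\mathbf Q}e^{\lambda(A_t-1)}\le\exp(9n\lambda^2\delta^2\gamma/\theta)\le e^{2S}.$$
Consequently $\mathbf Q[A_t>1+u]\le e^{-2S}$.

*Step 2: union over memory states.* Fix $t$ and a memory state $y$, and let $\mathcal B_y=\{\mathbf x:\ell_t(\mathbf x,y)>1+u\}$. If $\mathbf P[\mathbf s\in\mathcal B_y]\ge\theta$, apply Step 1 to this set. Since $A_t>1+u$ on $\{M_t=y\}$, we get $\mathbf Q[M_t=y]\le e^{-2S}$. There are at most $2^S$ such states, so
$$\mathbf Q[\ell_t>1+u]\le\theta+2^Se^{-2S}\le q.$$

*Step 3: the mass lost by truncation.* Let $\psi(x)=(x-2)_+^2$. Under $\mathbf Q$, the sign $\chi_t$ is fair and independent of $\ell_{t-1}$. We have $\frac12\{\psi(x+y)+\psi(x-y)\}\le\psi(x)+y^2$, and $\psi(\ell_{t-1}(1\pm\delta))=0$ when $\ell_{t-1}\le1+u$. By Jensen's inequality,
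$$\mathbf E_{\mathbf Q}\psi(\tilde\ell_t)\le\mathbf E_{\mathbf Q}\psi(\ell_{t-1})+9\delta^2q.$$
Also $\psi(\tilde\ell_t)-\psi(\ell_t)\ge2(\tilde\ell_t-\ell_t)$, because $\psi'\ge2$ on $[3,\infty)$. Summing over $t$ and using $\mathbf E_{\mathbf Q}\tilde\ell_t=\mathbf E_{\mathbf Q}\ell_{t-1}$, we obtain $1-\mathbf E_{\mathbf Q}\ell_n\le9Kq/2$.

It follows that
$$\tfrac12\mathbf E_{\mathbf Q}|\Lambda_n-1|=\mathbf E_{\mathbf Q}(\Lambda_n-1)_+\le\mathbf E_{\mathbf Q}(\Lambda_n-\ell_n)+\mathbf E_{\mathbf Q}(\ell_n-1)_+\le u+7Kq.$$
As $\mathbf s$ and $M_n$ are independent under $\mathbf Q$, the proof is complete. ∎

Letting $u\to0$ slowly, we see that the bound is $|\mathbf Ef(\mathbf s)|+o(1)$ whenever
$$S\delta\to0,\qquad K^2S\gamma\to0,\qquad Ke^{-S}\to0.\tag{4.3}$$
Adding unused memory does not change an algorithm, so we may always take $S$ to be the largest value allowed. Then $S$ and $K$ will both be exponential in $m$, and the last condition is automatic.

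### 4.3. The basic model

Fix $B\ge2$, probabilities $p,p'\in(0,1/2)$, and $\beta\in(0,1)$. Define $p''\in(0,1/2)$ by $(1-2p'')^2=\beta$. Let $m=Bk$, $\alpha$ and $H$ be as in Lemma 4.2. The sites are $V=\mathbb Z/k$, and they also index the rows of $H$. Divide $\{1,\dots,m\}$ into $k$ *cells* of size $B$, and write $z^{(j)}$ for the part of $z\in\mathbb F_2^m$ in cell $j$.

Each occurrence of $\operatorname{Ber}(q)$ below is a fresh independent bit, equal to one with probability $q$. Site $j$ holds the $B+3$ bits $(Z_n^{(j)},C_n^j,U_n^j,W_n^j)$, which evolve by
$$\begin{aligned}Z_n&=Z_{n-1}+\xi_n,&C_n^j&=(HZ_{n-1})^j+\operatorname{Ber}(p'),\\U_n^j&=\operatorname{Ber}(1/2),&W_n^j&=U_{n-1}^j+U_{n-1}^{j+1}+\operatorname{Ber}(p'').\end{aligned}$$
The coordinates of $\xi_n$ are $\operatorname{Ber}(p)$. We call the coordinates of $Z_n$ *spins*. The observation at site $j$ consists of a fresh uniform vector $a_n^{(j)}\in\mathbb F_2^B$ and the two bits
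$$b_n^j=\langle a_n^{(j)},Z_n^{(j)}\rangle+W_n^j+\operatorname{Ber}(p''),\qquad c_n^j=C_n^j+\operatorname{Ber}(p').$$

Join $j$ to $j+1$ and to each cell that occurs in row $j$ of $H$. The degree is at most $168B+2$, and all local probabilities are bounded below independently of $k$. The spins are independent two-state chains, which forget their initial values at rate $(1-2p)^n$. Each other bit is a function of fresh noise and boundedly many spins or fair coins at the same or adjacent sites, one step earlier. Hence the family is admissible, with $d=k$ and $\operatorname{card}\mathbb X=2^{(B+3)k}$.

Put $b_t=\sum_jb_t^j$ and $b_t'=(b_t^j)_{j\ne0}$. Observing $Y_t$ is the same as observing $(c_t,a_t,b_t,b_t')$. These components have the following structure.

- We have $c_{t+1}=HZ_t+\zeta_t$, where the coordinates of $\zeta_t$ are independent and equal one with probability at most $2p'$.
- The $U$'s cancel in $b_t$. Given all spins and all $\zeta_t$, the pairs $(a_t,b_t)$ are parity samples of $Z_t$ with bias $\delta=\beta^k$.
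- For $t\ge2$, the vector $(U_{t-1}^j+U_{t-1}^{j+1})_{j\ne0}$ is uniform and enters only $b_t'$. So these $b_t'$ are independent of $X_0$, $Y_1$, the spins, the $\zeta$'s and the samples. If $X_0$ is uniform, $b_1'$ too is independent of the spins, the $\zeta$'s and the samples.

**Proposition 4.6.** *Suppose that $\rho\le\alpha/4$, that $T$ satisfies (4.2), and that*
$$T\big\{\mathbf P[|\xi_1|>\alpha m/4]+\mathbf P[|\zeta_1|>\rho m/4]\big\}\to0.\tag{4.4}$$
*For every initial law and $n>T$, some function of $Y_1,\dots,Y_n$ is within distance $\rho m$ of $Z_{n-1}$ with probability $1-o(1)$. Consequently*
$$\operatorname{Err}_n\ge1-4(\rho+p)-(\text{average skill over the }m\text{ spins})-o(1).\tag{4.5}$$

*Proof.* Apply Lemma 4.3 to $y_t=c_{t+1}$ for $n-T\le t<n$, and then Lemma 4.1 to the samples at those times. Used as a guess for $Z_n$, the resulting vector has an expected fraction at most $\rho+p+o(1)$ of wrong coordinates. Now average (3.1) over the spins. ∎

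### 4.4. Proof of Theorem 2.1

*Lower bound.* Take $B>10/\eta$ and $\beta=2^{-B}$, so that $\delta=2^{-m}$. Choose $0<\rho\le\alpha/4$ with $h(\rho)\le1/B$. Then $\rho\le1/B$, and $T=16m\,4^{k+m}$ satisfies (4.2). By (4.1), we can choose constants $p\le1/B$ and $p'$ so small that (4.4) holds. Let $n=T+1$ and
$$S=2^{m-6k}=(\operatorname{card}\mathbb X)^{(B-6)/(B+3)}\ge(\operatorname{card}\mathbb X)^{1-\eta}.$$

Condition on the seed, on $HZ_0$, and on all $\xi_t,\zeta_t,b_t'$. The algorithm becomes a deterministic recursion driven by the parity samples. Each $Z_t$ is uniform on a coset of $\ker H$, which has dimension at least $m-k$. Proposition 4.5 applies with $\gamma=2^{k-m}$ and $K=17m4^k$. Condition (4.3) holds because
$$S\delta=2^{-6k},\qquad K^2S\gamma=289m^22^{-k}.$$

At least $m-k$ coordinates do not vanish identically on $\ker H$. The corresponding spins are conditionally fair, so their skill is at most $o(1)$. By (4.5),
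$$\operatorname{Err}_n\ge1-9/B-o(1)\ge1-\eta.$$

*Upper bound.* We use Hilbert's projective metric, as in [12]: the distance between two positive vectors is the oscillation of the logarithm of their ratio. The Bayes correction preserves this distance. A matrix with entries in $[\varepsilon^d,1]$ contracts it by a factor at most $1-\varepsilon^d$ [4].

At each time, apply the exact filtering recursion to the stored vector, and round the logarithms of the resulting probabilities to multiples of $u=\eta\varepsilon^d/2$. These probabilities are at least $\varepsilon^{2d}$, so each takes $O(d+\log(1/\eta))$ bits. Each rounding moves the vector by at most $u$. Its distance from $\pi_n$ is therefore always at most $u\varepsilon^{-d}=\eta/2$. Reporting the marginals of the normalized vector gives $\operatorname{Err}_n\le e^{\eta/2}-1\le\eta$. ∎

### 4.5. Proof of Theorem 2.2

*Parameters.* Take $p=B^{-11/10}$, with $B$ large depending on $\eta$. Since $p/\alpha\to0$ as $B\to\infty$, (4.1) gives $\mathbf P[|\xi_1|>\alpha m/4]\le2^{-\alpha m/4}$. Choose $0<\rho\le\alpha/4$ and $1/2\le\beta<1$ such that
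$$4(\rho+p)\le\eta/2,\qquad2h(\rho)+4\log_2(1/\beta)<\alpha/8.$$
Then $T=\lceil2^{\alpha m/8}\rceil$ satisfies (4.2) for large $k$, even if the bias is only $\beta^{2k}$. Finally, choose $p'$ so small that
$$\mathbf P[|\zeta_1|>\rho m/4]\le2^{-m}.\tag{4.6}$$
Now (4.4) holds. By (4.5), it remains to bound the average skill by $\eta/4+o(1)$.

*Bursts.* Say that $x,x'\in\mathbb F_2^m$ are in the same *class* if $|x|=|x'|$ and $Hx=Hx'$. Given their classes, the $\xi_t$ are independent and uniform on those classes. For large $B$,
$$\nu:=\mathbf P[|\xi_1|=k]\ge\{Bp(1-p)^B\}^k\ge B^{-k/8}.$$
Call $t$ a *burst* if the class of $\xi_t$ has at least $(B/4)^k$ elements. There are at least $B^k$ vectors of weight $k$, and they form at most $2^k$ classes. The smaller classes thus contain a fraction at most $2^{-k}$ of them. Hence each time is a burst with probability at least $\nu/2$, independently of the others.

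*Most spins are affected.* Let $q_i$ be the error probability of the best guess of $\xi_1^i$ from the class of $\xi_1$, and let $J=\{i:q_i\le\nu/(2m)\}$. We claim that $\operatorname{card}J<\eta m/4$ for large $k$.

Condition on $|\xi_1|=k$. The guesses in $J$ are then all correct with probability at least $1/2$, and they form one of at most $2^k$ patterns. Suppose that $\operatorname{card}J\ge\eta m/4$. The hypergeometric variable $|\xi_1^J|$ is at least $\eta k/8$ with probability $1-o(1)$, by Chebyshev's inequality. By exchangeability, a given pattern of weight $r\in[\eta k/8,k]$ has probability at most
$$\binom{\operatorname{card}J}{r}^{-1}\le(\eta B/4)^{-\eta k/8}\le4^{-k}$$
if $B$ is large. All guesses are therefore correct with probability at most $2^{-k}+o(1)$, a contradiction.

*The skill.* Put $L=\lceil B^{k/4}\rceil$ and $S=\lceil\beta^{-k/2}\rceil$, and let $n>2L$. We show that
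$$\mathbf E[(-1)^{Z_r^i}g(M_n,\omega)]\le o(1)\qquad\text{for }i\notin J,\quad r\in\{n-1,n\},\quad|g|\le1.\tag{4.7}$$

Condition on the seed, on $X_0$, on the classes of all $\xi_t$, on all $\zeta_t$, and on $b_t'$ for $t\ge2$. This determines every $HZ_t$. As $\nu L\to\infty$, with probability $1-o(1)$ there is a burst in $(n-2L,n-L]$. Let $\tau\ge2$ be the first one, and condition also on $(\xi_t,Y_t)_{t<\tau}$.

Now $M_{\tau-1}$ and $Z_{\tau-1}$ are fixed, and from time $\tau$ the algorithm is a deterministic recursion driven by parity samples. The vectors $\xi_\tau,\dots,\xi_n$ are still independent and uniform on their classes. Each $Z_t$ with $t\ge\tau$ contains $\xi_\tau$ as an independent summand, so it takes no value with probability greater than $\gamma=(4/B)^k$. With $K=2L$ we have
$$S\delta=O(\beta^{k/2}),\qquad K^2S\gamma=O\big((32/B)^{k/2}\big),$$
so (4.3) holds. By Proposition 4.5, the conditional expectation of the quantity in (4.7) is at most $o(1)$ plus the absolute conditional mean of $(-1)^{Z_r^i}$. The latter is at most
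$$\prod_{n-L<t<n}\big|\mathbf E[(-1)^{\xi_t^i}\,|\,\text{class of }\xi_t]\big|.$$
This product has expectation $(1-2q_i)^{L-1}\le e^{-\nu(L-1)/m}=o(1)$, which proves (4.7).

The average skill is thus at most $\eta/4+o(1)$ for every $n>\max(T,2L)$. As $d=k$, the theorem follows with $c=\frac12\log_2(1/\beta)$. ∎

### 4.6. Proof of Theorem 2.3(a)

*The model.* Site $(i,j)\in(\mathbb Z/m)^2$ holds two fresh fair bits $Z_n^{ij},U_n^{ij}$ and the three bits
$$\begin{aligned}A_n^{ij}&=Z_{n-1}^{ij}+\operatorname{Ber}(p),\\C_n^{ij}&=Z_{n-1}^{ij}+Z_{n-1}^{i,j+1}+\operatorname{Ber}(p),\\W_n^{ij}&=U_{n-1}^{ij}+U_{n-1}^{i+1,j}+\operatorname{Ber}(p).\end{aligned}$$
Its observation consists of a fresh fair bit $a_n^{ij}$ and the three bits
$$Z_n^{ij}+A_n^{ij}+\operatorname{Ber}(p),\qquad C_n^{ij}+\operatorname{Ber}(p),\qquad b_n^{ij}=a_n^{ij}Z_n^{ij}+W_n^{ij}+\operatorname{Ber}(p).$$
The state at a site is a function of independent bits drawn at that site and its neighbors in the last two steps, so the family is admissible.

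For fixed $i$, the first two displayed observations label the edges of the space-time cylinder carrying $(Z_t^{ij})_{j,t}$. Each label is wrong independently with probability at most $2p$. This is the model of [17, Section 3] on a ring.

For fixed $j$, the pair $(a_t^{\cdot j},\sum_ib_t^{ij})$ is a parity sample of the column $Z_t^{\cdot j}\in\mathbb F_2^m$, with bias $\delta=(1-2p)^{2m}$. As in Section 4.3, the bits $b_t^{ij}$ with $i\ne0$ are independent of the $Z$'s, the labels and the samples.

*The optimal filter.* Choose $0<\rho\le\eta/16$ with $h(\rho)\le1/64$, and $p\le\eta/32$ so small that $\delta\ge2^{-m/32}$. Then $T=\lfloor2^{m/8}\rfloor-1$ satisfies (4.2) for large $m$.

Let $n>T$. For each $i$, apply Lemma 4.4 to the cylinder of times $n-T\le t<n$, obtaining $\hat Z$. Fix $j$ and put $R_t=\hat Z_t^{\cdot j}+\hat Z_{n-1}^{\cdot j}$. The coordinates of $Z_t^{\cdot j}+R_t+Z_{n-1}^{\cdot j}$ are independent, and each equals one with probability at most $C\sqrt{2p}$. If $p$ is small enough, (4.1) shows that this vector has weight greater than $\rho m$ with probability at most $2^{-m}$.

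A union bound over $t$ and Lemma 4.1 now recover $Z_{n-1}^{\cdot j}$ to within distance $\rho m$, with probability $1-o(1)$. Adding the labels between times $n-1$ and $n$ gives a guess of $Z_n$ with an expected fraction at most $\rho+2p+o(1)$ of errors.

*The skill.* Condition on the seed, on all sums $Z_t^{ij}+Z_0^{i0}$, on all labels, and on the bits $b_t^{ij}$ with $i\ne0$. Each column at each time is then the uniform vector $Z_0^{\cdot0}$ plus a known vector.

The $m$ samples of one time step can be read one at a time, using a buffer of $m(m+1)$ bits. For $n\le2^{m/4}$, Proposition 4.5 therefore applies with
$$\gamma=2^{-m},\qquad K=m2^{m/4},\qquad S=\lceil\delta^{-1/2}\rceil+m(m+1).$$
These satisfy (4.3). Every algorithm with at most $(1-2p)^{-m}$ bits thus has skill at most $o(1)$ for every $Z_n^{ij}$. By (3.1), $\operatorname{Err}_n\ge1-\eta/2-o(1)$. ∎

### 4.7. Proof of Theorem 2.3(b)

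We lay out the model of Section 4.5 in the plane, keeping $B,p,\rho,\beta,T$ and decreasing $p'$ if necessary.

*The model.* Let $w=\lceil2\log_2k\rceil$ and $V=\{1,\dots,kw\}^2$, so that $kw\le2^w$ for large $k$. Divide $V$ into $k$ horizontal strips of width $w$, and also into $k$ vertical ones, both indexed by $\mathbb Z/k$. Choose a site $v(j,j')$ where horizontal strip $j$ meets vertical strip $j'$. The spins of cell $j$ are placed at $v(j,j)$ and evolve as before.

A *wire* on a strip is a field of fair bits on that strip, redrawn at each step. As in Section 4.6, the sum across each edge is stored and observed one step later. Each site also stores an unobserved *copy* of its previous wire bit. Each of these storage and observation operations adds $\operatorname{Ber}(p')$ noise. By Lemma 4.4, the sum of a wire's bits at any two sites can be decoded one step later, with error probability $O(\sqrt{p'})$.

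Horizontal strip $j$ carries a wire $\mathsf w_i$ for each spin $i$ in cell $j$, and a wire $\mathsf u_j$. Vertical strip $j$ carries a wire $\mathsf w_{ji}$ for each $i$ with $H_{ji}=1$, and a wire $\mathsf u_j'$. We add the following *junction* observations of current bits, each with $\operatorname{Ber}(p')$ noise:

- $Z^i+\mathsf w_i$ at $v(j,j)$, for $i$ in cell $j$;
- $\mathsf w_i+\mathsf w_{j'i}$ at $v(j,j')$, for $i$ in cell $j$ with $H_{j'i}=1$;
- $\sum_{i:H_{ji}=1}\mathsf w_{ji}$ at $v(j,j)$;
- $\mathsf u_j+\mathsf u_{j+1}'$ at $v(j,j+1)$.

Finally, at $v(j,j)$ we observe a fresh uniform $a^{(j)}$ and
$$b^j=\langle a^{(j)},Z^{(j)}\rangle+\mathsf u_j+\mathsf u_j'+\operatorname{Ber}((1-\beta)/2).$$
Each site holds boundedly many bits, and the family is admissible for the same reasons as before.

*The optimal filter.* Adding junction observations and decoded wire sums along the routes from the spins to the checks gives $HZ_t+\zeta_t$, for an error vector $\zeta_t$. Call a wire faulty if the decoded sum between two of its at most $85$ junctions is wrong. Call a junction faulty if its observation is wrong. There are $O(m)$ wires and junctions. They are faulty independently, with probability $O(\sqrt{p'})$, and each affects at most $84$ coordinates of $\zeta_t$. Hence (4.6) holds for small $p'$.

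In the same way we remove the $\mathsf u$-terms from $\sum_jb_t^j$. The errors made in doing so are independent over wires, junctions and time, and independent of the spins and the other wires. The result is a parity sample of $Z_t$ with bias at least $\{\beta(1-O(\sqrt{p'}))\}^k$, which exceeds $\beta^{2k}$ for small $p'$.

The proof of Proposition 4.6 now recovers $Z_{n-1}$ to within distance $\rho m$. Decoding the wires $\mathsf w_i$ then gives guesses for their copies stored at time $n$, with average error at most $\rho+O(\sqrt{p'})+o(1)$.

*The skill.* Describe each wire by its value at a base site and the offsets of its other bits from that value. In terms of base values, the variables
$$Z^i+\mathsf w_i,\qquad Z^i+\mathsf w_{ji},\qquad\mathsf u_j+\mathsf u_{j+1}',\qquad\mathsf u_j$$
at all times $t\ge1$ are independent fair bits, independent of the spins. Put the first three families into the seed, together with the offsets and all $\operatorname{Ber}(p')$ noises.

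Up to known terms, the mask in $b^j$ is now $\mathsf u_j+\mathsf u_{j-1}$, as in the basic model. The edge and junction observations at times $t\ge2$ are functions of the seed and of $HZ_t$. The proof of (4.7) conditions on every $HZ_t$, so it applies unchanged. Each copy of $\mathsf w_i$ stored at time $n$ equals $Z_{n-1}^i$ plus a function of the seed. Its skill is therefore at most $o(1)$ for $i\notin J$.

Every site holds such copies for the $B$ spins of its horizontal strip, and the strips have equal size. Averaging (3.1) gives
$$\operatorname{Err}_n\ge1-4\rho-O(\sqrt{p'})-\eta/4-o(1)\ge1-\eta$$
for $n>\max(T,2L)$ and $S\le\beta^{-k/2}$. Since $k=\sqrt d/w$ is of order $\sqrt d/\log d$, this completes the proof. ∎
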